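\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the half-space theorem for recurrent minimal
surfaces of $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Bessa, Jorge and Pessoa: a
recurrent minimal surface of $\R^3$ meets every complete immersed minimal
surface with bounded curvature, except when the two lie in parallel planes.
The distance between the surfaces is controlled by one explicit support
function, the height over a graph. The argument needs no tubular
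neighborhood, no analysis of the cut locus and no earlier half-space theorem.
\end{abstract}

\section{Introduction}

Which minimal surfaces of $\R^3$ can avoid a plane? Only planes can, among
complete surfaces with bounded curvature, by Xavier \cite{xavier}, and among
properly immersed surfaces, by Hoffman and Meeks \cite{hm}. Each of these
results has a strong form, in which the avoided plane is replaced by a second
surface of the same class. It is proved in \cite{hm} for proper surfaces and
in \cite{bjo,rosenberg} for bounded curvature. Neel \cite{neel} approached
these questions through Brownian motion. Later, Bessa, Jorge and Pessoa found
that recurrence can replace all the geometric hypotheses on one of the two
surfaces. The purpose of this note is to simplify the proof of their result.

\begin{theorem}[Thm.1.1 of \cite{bjp}]\label{main}
Let $M$ and $N$ be disjoint minimal surfaces immersed in $\R^3$. If $M$ is
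recurrent and $N$ is complete with bounded curvature, then $N$ is a plane and
$M$ lies in a parallel plane.
\end{theorem}

Surfaces are connected and have no boundary. Neither surface is assumed to be
proper, embedded or orientable, and $M$ may be incomplete. Recurrence will be
used only in its equivalent analytic form: every bounded continuous
subharmonic function on $M$ is constant, see \cite[Thm.5.1]{grigoryan}.

The proof in \cite{bjp}\footnote{Numbering and comparisons refer to the arXiv
version of April 2021.} works close to $N$. It uses Neel's coupling theorem
\cite[Thm.5.1]{neel} to bring $M$ there, and Soret's tubular neighborhood
theorem \cite{soret} when $N$ is embedded. When $N$ is immersed, it perturbs
supporting surfaces to avoid their cut loci, following \cite{glmm}, and then
appeals to Ishii's theorem on viscosity solutions \cite{ishii}.
Forstneri\v{c} \cite{forstneric} gave another proof for properly embedded $N$,
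again by way of a uniform tubular neighborhood. Recently, Colding and Minicozzi
\cite{cm-distance} showed that the square root of the distance to a proper
minimal surface of $\R^3$ is superharmonic on any minimal surface disjoint
from it, and they deduced the Hoffman--Meeks half-space theorem.

These arguments all differentiate a distance function twice. We shall instead
bound the distance $d$ to $N$ by the vertical height over a local graph. If
the principal curvatures of $N$ lie in $[-1,1]$, a single diagonal matrix then
shows that $e^{-d}$ is subharmonic on $M$ wherever $d>0$, however far from
$N$. This is Step 1 below, and it replaces all the tools taken from
\cite{glmm,ishii,neel,soret}.

Since $N$ need not be proper, one must also allow for $M$ to lie in
$\overline N\setminus N$, where $d$ vanishes and carries no information.
Steps 2 and 3 treat this case together with that of positive distance. They
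lead to two classical statements, for which we include a short common proof.

\begin{theorem}\label{rigidity}
A complete minimal surface $S$ immersed in $\R^3$ with bounded Gaussian
curvature $K$ is a plane provided that either
\begin{itemize}
\item[$a)$] the Jacobi equation $\triangle w-2Kw=0$ has a positive solution
on $S$, or
\item[$b)$] $S$ lies in a half-space.
\end{itemize}
\end{theorem}

Item $a)$ is due, without the curvature bound, to do Carmo and Peng
\cite{dcp}, Fischer-Colbrie and Schoen \cite{fcs}, and Pogorelov
\cite{pogorelov}. Item $b)$ is Xavier's theorem.

\begin{remark}
Several ideas below are borrowed. Applying the Liouville property to a convex
function of the distance is the strategy of \cite{bjp}, and support functions
go back to Calabi \cite{calabi}. Translating one surface towards the other is
used in \cite{bjp,cm-distance,forstneric}. Limit leaves and their stability
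come from \cite{bjo,rosenberg}. Lemma \ref{continuation} adapts the classical
fact that a non-constant holomorphic map from a parabolic Riemann surface
cannot omit an arc. In Section \ref{sec-rigidity}, the passage to a conformal
disk follows \cite{fcs,xavier}, and the function used for item $a)$ is a
variant of Fischer-Colbrie's conformal change of metric \cite{fc}.
\end{remark}

\section{Proof of Theorem \ref{main}}

Let $\varphi\colon M\to\R^3$ be the immersion of $M$ and put
$d(x)=\dist(x,N)$ for $x\in\R^3$. The principal curvatures of a minimal
surface are denoted by $\pm\kappa$, with $\kappa\geq0$, so that $K=-\kappa^2$.
After a dilation, $\kappa\leq1$ on $N$. We need two standard facts.

\begin{itemize}
\item[(A)] \emph{Limit leaves} (see \cite[Sec.2]{bj}, \cite{bjo}). Let $N_j$
be translates of $N$ and let $y_j\in N_j$ converge to $y\in\R^3$. Parametrize
$N_j$ by its exponential map $\chi_j\colon\R^2\to\R^3$, with $\chi_j(0)=y_j$.
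Then a subsequence converges smoothly on compact sets to a complete minimal
immersion $\chi\colon\R^2\to\R^3$ with $\chi(0)=y$ and $\kappa\leq1$. We call
it a limit leaf.

\item[(B)] \emph{Intersections} (see \cite[Thm.7.3]{cm-book}). Two embedded
minimal disks through a common point either coincide near it, or meet
transversally at points arbitrarily close to it. In both cases their
intersection contains an arc.
\end{itemize}
Fact (A) is the Arzel\`a--Ascoli theorem, since elliptic estimates bound all
derivatives of the second fundamental form. The limit is a complete immersion
because $K\leq0$ gives $|d\chi_j(v)|\geq|v|$.

\medskip
\noindent\textbf{Step 1:} $d\circ\varphi$ attains its minimum.
\smallskip

\noindent This is clear if $d\circ\varphi$ has a zero, so suppose it is
positive. We claim that $u=e^{-d\circ\varphi}$ is subharmonic on $M$.

Fix $p\in M$, put $r=d(\varphi(p))>0$, and let $y\in\overline N$ be a nearest
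point to $\varphi(p)$. By (A) with $N_j=N$, there is a minimal disk in
$\overline N$ through $y$ with $\kappa\leq1$. It is orthogonal at $y$ to
$\varphi(p)-y$. Hence there are Euclidean coordinates in which $y=0$,
$\varphi(p)=(0,0,r)$, and the disk is, near $y$, the graph of
\[
f(x_1,x_2)=\frac{\kappa}{2}\,(x_1^2-x_2^2)+O(|x_1|^3+|x_2|^3),
\qquad 0\leq\kappa\leq1 .
\]
As the graph lies in $\overline N$, we have $d(x)\leq x_3-f(x_1,x_2)$ for $x$
near $\varphi(p)$, with equality at $\varphi(p)$. So if $\Phi=e^{f-x_3}$, then
$\Phi\circ\varphi\leq u$ near $p$, with equality at $p$. At the point
$\varphi(p)$,
\[
\Hess\Phi=e^{-r}\diag(\kappa,-\kappa,1).
\]
Since $M$ is minimal, $\triangle(\Phi\circ\varphi)(p)$ is the trace of this
form on $T_pM$. In terms of a unit normal $(n_1,n_2,n_3)$ to $M$ at $p$,
\begin{equation}\label{support}
\triangle(\Phi\circ\varphi)(p)
=e^{-r}\left(1-\kappa n_1^2+\kappa n_2^2-n_3^2\right)\geq0 .
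\end{equation}

Now take a closed conformal disk in $M$ with coordinate $z$, and a function
$h$, continuous on the disk and harmonic inside, with $h\geq u$ on the
boundary. For $\varepsilon>0$, the function $u-h+\varepsilon|z|^2$ has no
interior maximum point $p$. Indeed, $\Phi\circ\varphi-h+\varepsilon|z|^2$
would then have a local maximum at $p$, where its Laplacian is positive by
\eqref{support}. Letting $\varepsilon\to0$ gives $u\leq h$, which proves the
claim. Since $0<u\leq1$ and $M$ is recurrent, $u$ is constant, and so is
$d\circ\varphi$.

\medskip
\noindent\textbf{Step 2:} a limit leaf through $M$.
\smallskip

\noindent By Step 1 there are $p\in M$ and $y\in\overline N$ with
$|\varphi(p)-y|=\dist(M,N)$. Consider
\[
N_j=N+\Big(1-\frac1j\Big)\big(\varphi(p)-y\big),\qquad j\geq1 .
\]
Each $N_j$ is disjoint from $M$, because the translation vector is either zero
or shorter than $\dist(M,N)$. Moreover $\dist(\varphi(p),N_j)\to0$, so (A)
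provides a limit leaf $L$ of the $N_j$ through $\varphi(p)$. A transversal
intersection of $L$ with $M$ would persist for the approximating $N_j$. By
(B), therefore, $L$ and $M$ have an open piece in common. The following lemma
now gives
\begin{equation}\label{disjoint}
L\cap N_j=\emptyset\qquad\text{for every } j\geq1 .
\end{equation}

\begin{lemma}\label{continuation}
Let $L$ be a minimal surface having an open piece in common with a recurrent
minimal surface $M$. Then every minimal surface $N'$ disjoint from $M$ is
disjoint from $L$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the maximal analytic continuation of $M$. That is, in the
space of germs of embedded minimal surfaces of $\R^3$, with embedded minimal
disks as charts, $\Sigma$ is the component containing the germs of $M$. It is
Hausdorff by analyticity, and sending a germ to its base point immerses it
minimally in $\R^3$. Taking germs defines local isometries
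$\pi\colon M\to\Sigma$ and $L\to\Sigma$ compatible with the immersions.

If $N'$ meets $L$, then it meets $\Sigma$. By (B), some compact embedded arc
$\gamma\subset\Sigma$ is mapped into $N'$, so $\pi(M)$ omits $\gamma$. Choose
a smooth, connected, relatively compact domain $\Omega\subset\Sigma$ with
non-empty boundary that contains $\gamma$ and meets $\pi(M)$. Let $h$ be the
harmonic function on $\Omega\setminus\gamma$ with boundary values $1$ on
$\gamma$ and $0$ on $\partial\Omega$. It is not constant on any open subset of
$\Omega\setminus\gamma$, and its extension by zero is subharmonic on
$\Sigma\setminus\gamma$. Thus $h\circ\pi$ is a bounded, non-constant
subharmonic function on $M$, contrary to recurrence.
\end{proof}

\noindent\textbf{Step 3:} $L$ and $N$ are parallel planes.
\smallskip

\noindent Let $\chi\colon\R^2\to\R^3$ parametrize $L$ as in (A), with unit
normal $\nu$, and pass to the convergent subsequence. Over any fixed disk of
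$\R^2$ centered at $0$, and for large $j$, a piece of $N_j$ is a normal graph
$\chi+w_j\nu$, where $w_j\to0$ smoothly. By \eqref{disjoint}, $w_j$ has no
zeros. If $H(w)$ denotes the mean curvature of $\chi+w\nu$, then
\[
0=H(w_j)-H(0)=\Big(\int_0^1H'(tw_j)\,dt\Big)w_j .
\]
This is a linear elliptic equation for $w_j$ whose coefficients converge
smoothly to those of $H'(0)=\triangle+2\kappa^2$. By Harnack's inequality and
the Schauder estimates, a diagonal subsequence of the positive functions
$w_j/w_j(0)$ converges to a positive solution of $\triangle w+2\kappa^2w=0$ on
all of $L$.

By Theorem \ref{rigidity} $a)$, $L$ is a plane. It contains an open piece of
$M$, hence all of $M$ by analyticity. By \eqref{disjoint}, $N=N_1$ lies on one
side of $L$. So $N$ is a plane by Theorem \ref{rigidity} $b)$, necessarily
parallel to $L$. \qed

\section{Proof of Theorem \ref{rigidity}}\label{sec-rigidity}

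After a dilation and a passage to the universal cover, we may assume that
$\kappa\leq1$ and that $S$ is conformally $\mathbb C$ or the unit disk $\D$.
In item $b)$ we take the half-space to be $\{x_3>0\}$. The function $w$ in
item $a)$ and the function $x_3$ in item $b)$ are positive and superharmonic.
On $\mathbb C$ such functions are constant, and in either case $S$ is then a
plane.

It remains to exclude $S=\D$, with metric $\lambda^2|dz|^2$. Yau's Schwarz
lemma \cite{yau} says that a complete conformal metric on $\D$ with
$K\geq-1$ dominates the hyperbolic metric of curvature $-1$. Together with the
formula for the curvature of a conformal metric, it gives
\begin{equation}\label{lambda}
\lambda\geq\frac{2}{1-|z|^2}\geq\frac1{1-|z|}
\qquad\text{and}\qquad\triangle\log\lambda=\kappa^2 .
\end{equation}
Here $\triangle$ and $\nabla$ refer to the metric of $S$. In each case we
exhibit a smooth function $F$ on $\D$ that tends to $+\infty$ as $|z|\to1$ and
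is superharmonic near each of its minimum points. This is impossible, since
the set of minimum points would be non-empty, compact and, by the strong
maximum principle, open.

For item $a)$ take $F=\log(\lambda^2w)$. Then
\[
\triangle F=2\kappa^2+\frac{\triangle w}{w}-|\nabla\log w|^2
=-|\nabla\log w|^2\leq0 .
\]
Comparing the positive superharmonic function $w$ with a multiple of
$\log(1/|z|)$ on $\{1/2\leq|z|<1\}$, we get $w\geq c\,(1-|z|)$ there, for some
$c>0$. By \eqref{lambda}, $\lambda^2w\geq c/(1-|z|)\to+\infty$, as required.

For item $b)$ let $\nu_3$ be the third component of the unit normal of $S$.
The standard identities
\[
\triangle\nu_3=-2\kappa^2\nu_3,\qquad
|\nabla\nu_3|^2=\kappa^2|\nabla x_3|^2,\qquad
|\nabla x_3|^2=1-\nu_3^2
\]
show that $G=\log\lambda+\nu_3^2/4$ satisfies
\[
\triangle G=\kappa^2-\kappa^2\nu_3^2+\frac12\kappa^2|\nabla x_3|^2
=\frac32\kappa^2|\nabla x_3|^2 .
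\]
By \eqref{lambda}, $G\geq0$ and $G\to+\infty$ as $|z|\to1$. Take
$F=G-Ce^{-x_3}$, with $C>0$ chosen so that $F(0)=-2$. Since $x_3$ is positive
and harmonic, $F\to+\infty$ as $|z|\to1$ and
\[
\triangle F\leq\Big(\frac32-Ce^{-x_3}\Big)|\nabla x_3|^2 .
\]
At a minimum point of $F$ we have $Ce^{-x_3}=G-F\geq2$, so $\triangle F\leq0$
near that point. This completes the proof. \qed

\end{document}
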